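# Unequal Error Protection and Parameter Modulation: Exact Exponents for the Wideband Gaussian Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which error exponents the layers of a message can attain simultaneously over the white Gaussian noise channel, without bandwidth constraint or feedback. The result holds for any number of layers and at all positive rates. It yields the best exponential decay of the $\alpha$-th moment of the estimation error when a $d$-dimensional parameter is modulated onto a waveform, for every $\alpha>0$ and every $d$. Quantization followed by orthogonal signalling turns out to be optimal in all cases. For a scalar parameter this was known for $\alpha\ge2$, and the bounds for $\alpha<2$ had not met since Burnashev's work of 1984–85. Both the achievability proof and the converse rest on fractional moments of likelihood ratios.

## I. Introduction

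Sending a real parameter over a noisy channel by nonlinear modulation is a problem that goes back to Kotel'nikov [1] and Shannon [2]. With white Gaussian noise and unlimited bandwidth, the $\alpha$-th moment of the estimation error can decay exponentially in the duration $n$. A simple scheme quantizes the parameter and sends the index with orthogonal signals [3]. For a $d$-dimensional parameter and a channel of capacity $C$, it attains the exponent $Cf(\alpha/d)$, where

$$
f(a)=\begin{cases}\dfrac{a}{(1+\sqrt a)^2}, & 0<a\le1,\\[3mm] \dfrac{a}{2(1+a)}, & a\ge1.\end{cases}\tag{1}
$$

This scheme protects all digits equally, although an error in a leading digit is exponentially more costly than an error in the last one. The question is whether any other modulation has a better exponent.

Converse bounds for $d=1$ were derived by Ziv and Zakai [4], Cohn [5] and Burnashev [6], [7]. Burnashev's bounds are the sharpest. They meet (1) for $\alpha\ge2$ and leave a gap for $\alpha<2$, a range that includes the mean absolute error; see the review by Weinberger and Merhav [8]. Merhav solved the version in which the error is compared with a single threshold [9], and gave bounds for discrete memoryless channels [10]. The mean-square error of short source blocks was studied by Sevinç and Tuncel [11].

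The underlying coding problem is unequal error protection [12], in which different layers of a message require different error exponents. Achievable exponents follow from superposition coding, as in Gallager [13] and Kaspi and Merhav [14]. Weng *et al.* [15] gave inner and outer bounds for Gaussian broadcast channels. Borade *et al.* [16] found the exponent of a special bit at rates approaching capacity, and Nakiboğlu *et al.* [17] found the whole region for variable-length codes with feedback. We know of no earlier determination of the region for the Gaussian channel without feedback.

In this paper, we determine that region for unlimited bandwidth and deduce that (1) is optimal for all $\alpha$ and $d$. The exponent of the mean absolute error of a scalar is therefore $C/4$. The exponent of the mean-square error is now known in every dimension. For finite bandwidth we obtain a new converse, which we do not claim to be tight.

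One of our tools is the method of Cocco, Guillén i Fàbregas and Font-Segura [18], which refines an argument of Gallager [19]. They bound a tilted average $\mathbb E[Z^s]^{1/s}$ of a random error probability and apply Markov's inequality. A small $s$ discounts the rare events that dominate the ordinary mean. We apply this device to likelihood ratios. For achievability, we nest one tilted average per layer, as in [14] and in Derrida's generalized random energy model [20]. For the converse, we attenuate each layer of an arbitrary code by its own factor and bound a tilted average of the resulting change of measure. The bound depends on the rates but not on the energy or geometry of the code.

The attenuated channel is built from Wonham's filter [21], also known as stochastic localization [22]. We also use Duncan's relation between information and causal estimation error [23], changes of drift in the manner of Lehec [24], and the averaging over pairs familiar from zero-rate converses [25]. To our knowledge, the layer-dependent attenuation and the resulting converse are new.

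Section II sets up the two problems. Section III derives the exponent region. Section IV applies it to parameter modulation, and Section V treats finite bandwidth. Two lemmas are proved in the Appendix.

## II. Preliminaries

We consider white Gaussian noise of spectral density $N_0/2$, power $P$, duration $n$ and no feedback. Logarithms are natural and $C=P/N_0$. A finite set of waveforms spans a space of finite dimension $N$, and the projection of the output onto that space is a sufficient statistic. After scaling, the channel is

$$
y=x+z,\qquad z\sim\mathcal N(0,I_N),
$$

and a waveform of energy $nP$ has $\frac12\|x\|^2=nC$. The dimension $N$ is unrestricted except in Section V.

A layered code assigns a codeword $x_m$ to each message $m=(m_1,\dots,m_K)$. The layers are independent and uniform. Layer $j$ takes $M_j$ values, where $M_j$ is a power of two and $\frac1n\log M_j\to R_j>0$. The energy constraint is

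$$
\tfrac12\mathbb E\|x_m\|^2\le nC.\tag{2}
$$

Let $\epsilon_j=\mathbb P[\hat m_j(y)\ne m_j]$. Positive exponents $E_1,\dots,E_K$ are *achievable* if some sequence of codes has $\liminf_n-\frac1n\log\epsilon_j\ge E_j$ for every $j$. We label the layers so that $E_1\ge\dots\ge E_K>0$.

For one layer, the least capacity that supports rate $R$ and exponent $E$ is known to be [19, Sec. 8.2]

$$
\phi(R,E)=\begin{cases}(\sqrt R+\sqrt E)^2,&E\le R,\\ 2(R+E),&E\ge R.\end{cases}\tag{3}
$$

In the modulation problem, $\theta$ is uniform on $[0,1)^d$ and is mapped measurably to a waveform of average energy at most $nP$. We write $D_n$ for the infimum of $\mathbb E\|\hat\theta-\theta\|^\alpha$ over all modulators and estimators.

We use two standard facts from stochastic calculus [26]. First, a stochastic differential equation with bounded Lipschitz coefficients has a unique strong solution. Second, let $B$ be a Brownian motion and $h$ a bounded, continuous, adapted process. Then

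$$
\exp\Big(\int_0^t\langle h,dB\rangle-\frac12\int_0^t\|h\|^2\,dt'\Big)\tag{4}
$$

is a martingale of mean one. Under the measure whose density is its value at $t=1$, the process $B-\int_0^{\cdot} h\,dt$ is a Brownian motion on $[0,1]$ (Girsanov's theorem). Integrals without limits are over $[0,1]$.

## III. Main Result

For $Z\ge0$ and $s>0$, write $\|Z\|_s=\mathbb E[Z^s]^{1/s}$. The following lemma collects the two properties of this tilted average that are used in [18].

**Lemma 1.** *(a) If $\|Z\|_s\le\lambda$ and $\lambda,\gamma>0$, then $\mathbb P[Z\ge\gamma^{1/s}\lambda]\le1/\gamma$.*

*(b) If $Z_1,\dots,Z_M\ge0$ are identically distributed and $0<s\le t\le1$, then*

$$
\Big\|\frac1M\sum_iZ_i\Big\|_s\le M^{1/t-1}\|Z_1\|_t .
$$

*Proof.* Part (a) is Markov's inequality for $Z^s$. For (b), use $\|\cdot\|_s\le\|\cdot\|_t$ and then $(\sum_iZ_i)^t\le\sum_iZ_i^t$. ∎

**Definition 1.** A vector $\rho\in[0,1]^K$ is *admissible* if

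$$
\sum_{i\ge j}\rho_i^2R_i\le E_j,\qquad j=1,\dots,K.\tag{5}
$$

Let

$$
C^*=2E_1+\max_{\rho\ \mathrm{admissible}}\ \sum_{i=1}^K(1+2\rho_i-\rho_i^2)R_i.\tag{6}
$$

**Theorem 1.** *The exponents $E_1,\dots,E_K$ are achievable at rates $R_1,\dots,R_K$ if and only if $C\ge C^*$. The condition is necessary even if the exponents are attained only along a subsequence of $n$.*

The proof occupies the next three subsections.

### A. Achievability

We first group the layers, starting from the last. Put $k=K+1$ and $E_{K+1}=0$. While $k>1$, let

$$
\sigma=\min_{j<k}\frac{E_j-E_k}{R_j+\dots+R_{k-1}}.
$$

If $\sigma<1$, take a minimizer $j$, form the group $\{j,\dots,k-1\}$, set $\rho_i=\sqrt\sigma$ on it, and continue with $k=j$. If $\sigma\ge1$, form the group $\{1,\dots,k-1\}$, set $\rho_i=1$ on it, and stop.

By induction, (5) holds for every $j$, with equality at the first index of each group having $\rho_i<1$. The values of $\sigma$ do not decrease from one step to the next. Indeed, subtract the equality at the minimizer from the inequalities $E_j-E_k\ge\sigma(R_j+\dots+R_{k-1})$ at smaller indices.

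Merge each group into one layer, and demand for it the exponent of its first index, which is the largest in the group. After renumbering, we have $1\ge\rho_1\ge\dots\ge\rho_K$ and

$$
E_j=\sum_{i\ge j}\rho_i^2R_i\quad(j\ge2),\qquad E_1=\Delta+\sum_i\rho_i^2R_i .
$$

Here $\Delta\ge0$, and $\Delta=0$ unless $\rho_1=1$. Set

$$
A_j=(1+\rho_j)^2R_j+2\Delta\,\mathbb 1\{j=1\},\qquad s_j=\frac1{1+\rho_j}.
$$

Then $\sum_jA_j=2E_1+\sum_j(1+2\rho_j-\rho_j^2)R_j\le C^*$.

Take orthonormal vectors $e_w$, one for each nonempty prefix $w=(m_1,\dots,m_j)$, and let

$$
x_m=\sum_{j=1}^K\sqrt{2nA_j}\;e_{(m_1,\dots,m_j)}.
$$

Every codeword satisfies the energy constraint when $C\ge C^*$. For a prefix $w$ of length $j$, define

$$
\Lambda_w=\exp\big(\sqrt{2nA_j}\,\langle e_w,y\rangle-nA_j\big),\qquad Z_w=\frac{\Lambda_w}{M_{j+1}}\sum_{w'\text{ child of }w}Z_{w'},
$$

with $Z_w=\Lambda_w$ when $j=K$. The decoder starts at the empty prefix and repeatedly moves to the child with the largest $Z_w$.

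Let $\mathbb E_0$, and the tilted averages in this subsection, refer to pure noise. Then $\|\Lambda_w\|_s=e^{-(1-s)nA_j}$. Since $s_j\le s_{j+1}$, independence and Lemma 1(b) give, for a child $w'$ of $w$,

$$
\|Z_w\|_{s_j}\le e^{-(1-s_j)nA_j}\,M_{j+1}^{\rho_{j+1}}\,\|Z_{w'}\|_{s_{j+1}}.\tag{7}
$$

Suppose that $w$ is the transmitted prefix of length $j$. The output coordinates indexed by $w$ and its descendants have density $Z_w$ with respect to pure noise. Those in the sibling subtrees are independent pure noise. The probability that some sibling $w''$ has $Z_{w''}\ge Z_w$ is therefore at most

$$
\mathbb E_0\Big[Z_w\Big(\sum_{w''}(Z_{w''}/Z_w)^{s_j}\Big)^{\rho_j}\Big]\le M_j^{\rho_j}\,\mathbb E_0[Z_w^{s_j}]^{1+\rho_j}=M_j^{\rho_j}\|Z_w\|_{s_j},
$$

where we used Jensen's inequality and $1-s_j\rho_j=s_j$. Iterating (7), this bound has exponent at least

$$
\sum_{i\ge j}\big[(1-s_i)A_i-\rho_iR_i\big]=E_j.
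$$

An error in layer $j$ requires such an event at some length $i\le j$, and $E_i\ge E_j$. This proves achievability.

### B. An Attenuated Channel

Fix an arbitrary code, numbers $\rho_1,\dots,\rho_K\ge0$, and a power of two $M_0$ that does not depend on $n$. Detach $\log_2M_0$ bits from the first layer and call them the *class* $c$. From now on, $m_1$ and $M_1$ refer to the rest of that layer. The rate $R_1$ is unchanged, and each of $c$ and $m_1$ can be decoded with error probability at most $\epsilon_1$.

The messages $m=(c,m_1,\dots,m_K)$ are the leaves of a forest. Its nodes of depth $j$ are the prefixes $(c,m_1,\dots,m_j)$, and its roots are the classes.

**Definition 2.** Attach a real variable $\ell_w$ to every node of positive depth. For a node $w$ of depth $j$ with parent $v$, define recursively

$$
p_w=\frac{e^{\ell_w}}{\sum_{w'\text{ child of }v}e^{\ell_{w'}}},\qquad \bar x_v=\sum_{w'\text{ child of }v}p_{w'}\bar x_{w'},
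$$

$$
\delta_w=\frac{\bar x_w-\bar x_v}{1+\rho_j},\qquad b_w=b_v+\delta_w,
$$

with $\bar x_m=x_m$ at the leaves and $b_c=0$ at the roots. Let $W$ be a standard Brownian motion in $\mathbb R^N$, and let the variables $\ell_w$ solve

$$
d\ell_w=\langle\delta_w,\,dW-b_v\,dt\rangle-\tfrac12\|\delta_w\|^2dt,\qquad\ell_w(0)=-\log M_j.\tag{8}
$$

Let $\pi_w(t)$ be the product of the $p$'s along the path from the root to $w$, with $\pi_c=1$.

The coefficients in (8) are bounded smooth functions of $\ell$ with bounded derivatives, so there is a unique strong solution. The same $W$ drives all classes.

We define an auxiliary experiment $\tilde{\mathbb P}$ as follows. Draw $W$ and two uniform classes $c,c'$, all independently. Then draw a leaf $m$ of class $c$ with probability $\pi_m(1)$. Let $w_k$ be the node of depth $k$ on the path to $m$, so that $w_0=c$ and $w_K=m$. Put

$$
\delta_i=\delta_{w_i},\qquad V_i=\frac12\int\|\delta_i\|^2dt,\qquad B^k_t=W_t-\int_0^tb_{w_k}\,dt'.
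$$

**Lemma 2.** *Under $\tilde{\mathbb P}$ the following hold.*

*(a) The message $m$ is uniform. Given $(c',w_k)$, the process $B^k$ is a standard Brownian motion in the filtration of $W$.*

*(b) For $1\le i\le K$, almost surely,*

$$
V_i+\int\langle\delta_i,dB^i\rangle\le\log M_i .\tag{9}
$$

*Moreover, $\tilde{\mathbb E}V_i=I(m_i;W\mid w_{i-1})$.*

*(c) The energy satisfies*

$$
\frac12\tilde{\mathbb E}\int\|\bar x_c\|^2dt+\sum_{i=1}^K(1+\rho_i)^2\,\tilde{\mathbb E}V_i\le nC.\tag{10}
$$

*Proof.* See Appendix A. ∎

We now compare this experiment with the true channel. Fix $j\in\{1,\dots,K\}$. Let $u$ be a bounded continuous process that is adapted to $W$ given $(c',w_{j-1})$. Define

$$
Y=W_1+\int\big(\bar x_{w_{j-1}}-b_{w_{j-1}}-u\big)\,dt,\qquad U=\frac12\int\|u\|^2dt,\tag{11}
$$

$$
\xi=u+\sum_{i\ge j}\rho_i\delta_i,\qquad L=\exp\Big(-\int\langle\xi,dB^K\rangle+\frac12\int\|\xi\|^2dt\Big).\tag{12}
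$$

By Definition 2,

$$
b_m-b_{w_{j-1}}=\sum_{i\ge j}\delta_i,\qquad x_m-\bar x_{w_{j-1}}=\sum_{i\ge j}(1+\rho_i)\delta_i .
$$

Hence $Y=x_m+B^K_1-\int\xi\,dt$. Apply Girsanov's theorem conditionally on $(c',m)$. Under the measure $L^{-1}d\tilde{\mathbb P}$, the pair $(m,Y)$ has the law $\mathbb P$ of a message and its true channel output. Thus, for every event $F$ determined by $(m,Y)$,

$$
\mathbb P[F]=\tilde{\mathbb E}\big[\mathbb 1_F\,L^{-1}\big].\tag{13}
$$

The next lemma is the main estimate.

**Lemma 3.** *For every $\eta\in(0,1]$ there is an $s>0$, depending only on $K$, $\rho$ and $\eta$, such that*

$$
\tilde{\mathbb E}\Big[\big(Le^{-(1+\eta)U}\big)^s\Big]^{1/s}\le\prod_{i\ge j}M_i^{\rho_i^2+\eta}.\tag{14}
$$

*Proof.* See Appendix B. ∎

Apply Lemma 1(a) to (14) with $\gamma=n$. Outside an event of $\tilde{\mathbb P}$-probability at most $1/n$, we have $L\le n^{1/s}e^{(1+\eta)U}\prod_{i\ge j}M_i^{\rho_i^2+\eta}$. Together with (13), this gives, for every $\tau\ge0$,

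$$
\tilde{\mathbb P}[F,\ U\le\tau]\le\frac1n+n^{1/s}e^{(1+\eta)\tau}\prod_{i\ge j}M_i^{\rho_i^2+\eta}\;\mathbb P[F].\tag{15}
$$

### C. Converse

Suppose that the exponents are attained along some sequence of $n$. Take any $\rho\in[0,\infty)^K$ for which all inequalities in (5) are strict. Choose $\eta\in(0,1]$ so small that

$$
\sum_{i\ge j}(\rho_i^2+\eta)R_i<E_j\qquad\text{for all }j,\tag{16}
$$

and choose $M_0\ge2(C+\eta)/\eta$.

*a) Every layer survives the attenuation.* Fix $j$. In (15), take $u=0$, $\tau=0$ and $F=\{\hat m_j(Y)\ne m_j\}$. By (16), the right-hand side tends to zero.

By (11), $Y$ is a function of $(w_{j-1},W)$. Fano's inequality and Lemma 2(b) therefore give

$$
\tilde{\mathbb E}V_j=I(m_j;W\mid w_{j-1})\ge nR_j-o(n).\tag{17}
$$

The experiment $\tilde{\mathbb P}$ does not depend on $j$, so we may insert all $K$ inequalities (17) into (10). We obtain

$$
\frac14\tilde{\mathbb E}\int\|\bar x_c\|^2dt\le n\kappa+o(n),\qquad\kappa=\frac12\Big(C-\sum_i(1+\rho_i)^2R_i\Big).\tag{18}
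$$

In particular, $0\le\kappa\le C$.

*b) The remaining energy must separate the classes.* Now take $j=1$ and $u=\frac12(\bar x_c-\bar x_{c'})$. Then

$$
Y=W_1+\frac12\int(\bar x_c+\bar x_{c'})\,dt .
$$

Given $W$, the vectors $\bar x_c(t)$ and $\bar x_{c'}(t)$ are independent and identically distributed. Their inner product therefore has nonnegative mean, and (18) gives

$$
\tilde{\mathbb E}U=\frac18\tilde{\mathbb E}\int\|\bar x_c-\bar x_{c'}\|^2dt\le\frac14\tilde{\mathbb E}\int\|\bar x_c\|^2dt\le n\kappa+o(n).
$$

Put $\tau=n(\kappa+\eta)$. By Markov's inequality and the choice of $M_0$,

$$
\tilde{\mathbb P}[U\le\tau,\ c\ne c']\ge\frac{\eta}{\kappa+\eta}-\frac1{M_0}-o(1)\ge\frac{\eta}{2(C+\eta)}-o(1).
$$

Exchanging $c$ and $c'$ preserves the law of $(c,c',W)$ and leaves $Y$ and $U$ unchanged. When $c\ne c'$, the decoded class $\hat c(Y)$ differs from at least one of them. Hence

$$
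\tilde{\mathbb P}[\hat c(Y)\ne c,\ U\le\tau]\ge\frac{\eta}{4(C+\eta)}-o(1).
$$

Use this in (15) with $F=\{\hat c(Y)\ne c\}$, whose true probability is at most $\epsilon_1$. Comparing exponents,

$$
E_1\le(1+\eta)(\kappa+\eta)+\sum_i(\rho_i^2+\eta)R_i .
$$

Letting $\eta\to0$ and substituting for $\kappa$, we obtain

$$
C\ge2E_1+\sum_i(1+2\rho_i-\rho_i^2)R_i .
$$

Since every $E_j$ is positive, each admissible vector is a limit of vectors that satisfy (5) strictly. Thus $C\ge C^*$, and Theorem 1 is proved. ∎

**Remark 1.** The two parts of the proof show that the vector constructed in Section III-A attains the maximum in (6). For one layer, this recovers (3). For two layers,

$$
C^*=\begin{cases}\phi(R_1+R_2,\,E_1),&\dfrac{E_2}{R_2}\ge\dfrac{E_1}{R_1+R_2},\\[3mm] \phi(R_2,E_2)+\phi(R_1,\,E_1-E_2),&\text{otherwise.}\end{cases}
$$

In the first case, no energy is saved by protecting the second layer less than the first.

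**Remark 2.** The tilted average is what makes step a) work. A bound on the relative entropy $\tilde{\mathbb E}\log L$ alone would only keep the error probability of the attenuated channel away from one. To obtain (17), that probability must tend to zero.

## IV. Parameter Modulation

We now apply Theorem 1 to the digits of a parameter.

**Theorem 2.** *For every $\alpha>0$ and every integer $d\ge1$,*

$$
\lim_{n\to\infty}-\frac1n\log D_n=C\,f(\alpha/d),
$$

*with $f$ as in (1). The limit is the same if the error moment and the energy are measured at the worst value of $\theta$.*

*Proof.* Write $a=\alpha/d$.

*a) Achievability.* Divide the unit cube into $e^{nR+o(n)}$ equal cubes. Send the index with the one-layer code of Section III-A, with exponent $E=aR$. By symmetry, the error probability is the same for every index. For each $\theta$, the quantization error and the decoding error then both contribute at most $e^{-naR+o(n)}$. The equation $\phi(R,aR)=C$ gives $aR=Cf(a)$.

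*b) Converse.* Suppose that, for some $\beta>0$ and infinitely many $n$, a system has $\mathbb E\|\hat\theta-\theta\|^\alpha\le e^{-n\beta}$. Fix $K\ge1$ and $\zeta>0$. Put

$$
r=\frac{\beta}{\alpha(K+1)},\qquad q=2^{\lceil nr/\log2\rceil}.
$$

Let each layer $m_j$ range over $\{0,\dots,q-1\}^d$, and define

$$
\vartheta(m)=\sum_{j=1}^K\frac{2m_j}{(2q)^j}.
$$

The gaps between digits prevent carries, as in [27].

Suppose that $m$ and $m'$ first differ in layer $i$. In some coordinate, that layer contributes a difference of at least $2(2q)^{-i}$, while the later layers contribute less than $(2q)^{-i}$. All coordinates lie in $[0,1-\frac1{2q-1}]$. Hence the distance between $\vartheta(m)$ and $\vartheta(m')$, in the maximum norm modulo one, exceeds $(2q)^{-i}$.

Let $T$ be uniform on $[0,1)^d$ and independent of $m$. Then $\theta=\vartheta(m)+T \bmod 1$ is uniform. Consider the conditional energy and the conditional error moment given $T$. By Markov's inequality:

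- the energy exceeds $(1+\zeta)nP$ with probability at most $\frac1{1+\zeta}$;
- the error moment exceeds $\frac{2(1+\zeta)}{\zeta}e^{-n\beta}$ with probability at most $\frac{\zeta}{2(1+\zeta)}$.

These probabilities sum to less than one, so we can fix a value of $T$ for which neither event occurs.

The waveforms assigned to the points $\vartheta(m)+T\bmod 1$ form a layered code. Decode to the point nearest to $\hat\theta$ in the above distance. The first $j$ layers are correct whenever $\|\hat\theta-\theta\|\le\frac12(2q)^{-j}$. By Markov's inequality,

$$
\epsilon_j\le\frac{2(1+\zeta)}{\zeta}\,2^\alpha(2q)^{\alpha j}e^{-n\beta}.
$$

Maximum a posteriori decoding of each layer from the sufficient statistic does at least as well. We have thus obtained codes for capacity $(1+\zeta)C$ with

$$
R_j=dr,\qquad E_j=\beta-\alpha jr=a\sum_{i\ge j}R_i>0.\tag{19}
$$

The constant vector $\rho_i=\rho=\min\{1,\sqrt a\}$ is admissible. Since $E_1=\frac K{K+1}\beta$, Theorem 1 gives

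$$
(1+\zeta)C\ge\frac K{K+1}\,\beta\Big(2+\frac{1+2\rho-\rho^2}{a}\Big)=\frac K{K+1}\cdot\frac{\beta}{f(a)}.
$$

Let $K\to\infty$ and $\zeta\to0$.

Part a) holds for the worst $\theta$ and part b) for the average, so the two formulations have the same exponent. ∎

**Remark 3.** Theorem 2 also holds for a standard Gaussian vector $\theta$ when every waveform has energy at most $nP$. For the converse, the Gaussian density is bounded below on the unit cube. For achievability, quantize $[-n,n]^d$. This adds only polynomial factors, and the complement contributes a superexponentially small term.

Thus, if $d\ge2$ Gaussian samples are sent together with energy $\mathcal E$ per sample, the least mean-square error is

$$
\exp\Big(-\frac{2+o(1)}{(1+\sqrt{2/d})^2}\cdot\frac{\mathcal E}{N_0}\Big),\qquad\mathcal E\to\infty .
$$

The coefficient of $\mathcal E/N_0$ is $1/2$ for $d=2$ and tends to Shannon's value $2$ as $d\to\infty$.

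## V. Band-Limited Channels

Suppose now that all waveforms lie in a space of dimension $N\le2\mathsf Bn$, where $\mathsf B$ is the bandwidth. Let $D_n(\mathsf B)$ be the least error moment under this constraint. Theorem 2 remains an upper bound on the exponent, and the same argument gives a second one.

**Theorem 3.** *With $a=\alpha/d$,*

$$
\limsup_{n\to\infty}-\frac1n\log D_n(\mathsf B)\le a\,\mathsf B\log\Big(1+\frac{C}{(1+\sqrt a)^2\,\mathsf B}\Big).\tag{20}
$$

*Proof.* Construct the codes in (19). Take all $\rho_i$ equal to some $\rho<\sqrt a$, and put $g=1/(1+\rho)$. By (17) and the chain rule,

$$
I(m;W\mid c)\ge n\sum_iR_i-o(n).
$$

With equal parameters, $b_m=g(x_m-\bar x_c)$. Define

$$
Y'=W_1+g\int\bar x_c\,dt=gx_m+B_1^K .
$$

By (21) in Appendix A, within the class $c$ the posterior $\pi_m(1)$ is proportional to $\exp\big(g\langle x_m,Y'\rangle-\frac12g^2\|x_m\|^2\big)$. It therefore depends on $W$ only through $Y'$. The capacity formula for the Gaussian channel gives

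$$
I(m;W\mid c)=I(m;Y'\mid c)\le n\mathsf B\log\big(1+g^2(1+\zeta)C/\mathsf B\big).
$$

Since $\sum_iR_i=\frac K{K+1}\beta/a$, the result follows on letting $K\to\infty$, $\zeta\to0$ and $\rho\to\sqrt a$. ∎

**Remark 4.** Let $C_{\mathsf B}=\mathsf B\log(1+C/\mathsf B)$. As $a\to0$, the bound (20) equals $a\,[C_{\mathsf B}-\Theta(\sqrt a)]$. The converse based on Gallager's function [8], [10] falls below $C_{\mathsf B}$ only by a term of order $a$. Quantization followed by random coding achieves $a\,[C_{\mathsf B}-O(\sqrt a)]$, because the random-coding exponent is quadratic near capacity [19, Ch. 7]. Hence $\sqrt a$ is the correct order. The exact exponent for finite bandwidth is not determined here.

## Appendix

### A. Proof of Lemma 2

By Itô's formula and (8), summing over the children $w$ of a node $v$,

$$
d\sum_we^{\ell_w}=\Big\langle\sum_we^{\ell_w}\delta_w,\ dW-b_v\,dt\Big\rangle=0,
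$$

because $\sum_wp_w\delta_w=0$. The sum starts at one, so $p_w=e^{\ell_w}$ at all times.

Since $\delta_w=b_w-b_v$, equation (8) can be written as

$$
d\ell_w=\Big(\langle b_w,dW\rangle-\tfrac12\|b_w\|^2dt\Big)-\Big(\langle b_v,dW\rangle-\tfrac12\|b_v\|^2dt\Big).
$$

Summing along the path from the root gives

$$
\pi_w(t)=\pi_w(0)\exp\Big(\int_0^t\langle b_w,dW\rangle-\frac12\int_0^t\|b_w\|^2dt'\Big).\tag{21}
$$

Thus $\pi_w$ is a martingale.

(a) For a node $w$ of depth $k$ in class $c$, we have $\tilde{\mathbb P}[w_k=w\mid c,W]=\pi_w(1)$. Its mean is $\pi_w(0)$, so $m$ is uniform. The law of $W$ given $w_k=w$ has density $\pi_w(1)/\pi_w(0)$ with respect to Wiener measure. By (21) and Girsanov's theorem, $B^k$ is then a Brownian motion. Conditioning on $c'$ changes nothing, since $c'$ is independent of $(m,W)$.

All these conditional laws are equivalent to Wiener measure. The stochastic integrals used in this paper are therefore defined unambiguously.

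(b) Substituting $dW-b_{w_{i-1}}dt=dB^i+\delta_i\,dt$ in (8) gives

$$
\log M_i+\log p_{w_i}(1)=\int\langle\delta_i,dB^i\rangle+V_i .
$$

Since $p_{w_i}(1)\le1$, this proves (9). The stochastic integral has mean zero by (a). Also, $p_{w_i}(1)$ is the posterior probability of $m_i$ given $(w_{i-1},W)$. Taking expectations yields the mutual information.

(c) By the martingale property, $\pi_w(t)$ is the posterior probability of $w$ given its class and the path of $W$ up to time $t$. Hence $\bar x_{w_k}(t)$ is the conditional mean of $x_m$ given $w_k$ and that path. For fixed $t$, these conditional means form a martingale in $k$, with increments $(1+\rho_k)\delta_k(t)$. The increments are orthogonal, so

$$
\tilde{\mathbb E}\|x_m\|^2=\tilde{\mathbb E}\|\bar x_c(t)\|^2+\sum_{k=1}^K(1+\rho_k)^2\,\tilde{\mathbb E}\|\delta_k(t)\|^2 .
$$

Integrate over $t$ and use (2). ∎

### B. Proof of Lemma 3

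Within this proof only, write $\delta_{j-1}=u$, $\rho_{j-1}=1$ and $V_{j-1}=U$. Then $\xi=\sum_{i=j-1}^K\rho_i\delta_i$. For $j-1\le i\le k\le K$, define

$$
G_{ik}=\int\langle\delta_i,dB^k\rangle .
$$

Given $(c',w_k)$, the process $\delta_i$ is bounded and adapted, and $B^k$ is a Brownian motion. By (4),

$$
\tilde{\mathbb E}\exp\big(\lambda G_{ik}-\lambda^2V_i\big)=1\qquad\text{for all real }\lambda.\tag{22}
$$

For $k\ge j$ we have $dB^{k-1}-dB^k=\delta_k\,dt$. The cross terms in $\|\xi\|^2$ can therefore be written as

$$
\int\langle\delta_i,\delta_k\rangle\,dt=G_{i,k-1}-G_{ik},\qquad i<k .
$$

Expanding (12),

$$
\log L=\sum_i\rho_i^2V_i-\sum_i\rho_iG_{iK}+\sum_{i<k}\rho_i\rho_k\,(G_{i,k-1}-G_{ik}).
$$

For $i\ge j$, inequality (9) gives

$$
\rho_i^2V_i\le(\rho_i^2+\eta)(\log M_i-G_{ii})-\eta V_i .
$$

For $i=j-1$, we have $\rho_i^2V_i-(1+\eta)U=-\eta V_i$. Combining these relations,

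$$
\log L-(1+\eta)U-\sum_{i\ge j}(\rho_i^2+\eta)\log M_i\le\sum_{i\le k}h_{ik}G_{ik}-\eta\sum_iV_i .\tag{23}
$$

The coefficients $h_{ik}$ are deterministic and satisfy $|h_{ik}|\le H$, where $H=5\max\{1,\rho_j,\dots,\rho_K\}^2$.

There are at most $J=(K+1)^2$ pairs $(i,k)$, and every $V_i$ is nonnegative. The right-hand side of (23) is therefore at most

$$
\sum_{i\le k}\Big(h_{ik}G_{ik}-\frac\eta JV_i\Big).
$$

Take $s=\eta/(JH)^2$, so that $(sJh_{ik})^2\le s\eta$. Hölder's inequality and (22) give

$$
\tilde{\mathbb E}\exp\Big(s\sum_{i\le k}\Big(h_{ik}G_{ik}-\frac\eta JV_i\Big)\Big)\le\prod_{i\le k}\Big(\tilde{\mathbb E}\exp\big(sJh_{ik}G_{ik}-s\eta V_i\big)\Big)^{1/J}\le1 .
$$

Together with (23), this proves (14). ∎
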